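\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{len}}
\title{Size and shape of random polygons with fixed knot topology:\\ two rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations suggest that equilateral random polygons with $N$ nodes and fixed knot type $K$ have mean square size $R_K^2\sim N^{2\nu_K}$. We prove that $R_K^2\le N^2(\log\log N)^{-2+o(1)}$ for every $K$. The corresponding bound on the diameter fails with conditional probability at most $\exp(-N^{1-o(1)})$. In particular, $\nu_K<1$ whenever the scaling law holds. We also prove that every scaling limit of these polygons is singular with respect to the Brownian bridge, so the topological constraint does not become irrelevant at large $N$. The value of $\nu_K$ remains open.
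\end{abstract}

\section{Introduction}

A ring polymer keeps the knot type with which it was closed. This restricts its conformations even when it has no thickness. The simplest measure of the restriction is the mean square radius of gyration $R_K^2(N)$ of an $N$-node random polygon of knot type $K$. It is expected that
\begin{equation}
R_K^2(N)=A_KN^{2\nu_K}(1+o(1)),\qquad A_K>0. \label{eq:scaling}
\end{equation}
Without the constraint the exponent is $1/2$, and the rescaled polygon converges to a Brownian bridge. How much can the constraint enlarge the polygon, and does its effect survive as $N\to\infty$?

Des Cloizeaux~\cite{dC} conjectured that the constraint acts like excluded volume. This is supported by the simulation of Deutsch~\cite{De} and the scaling argument of Grosberg~\cite{Gr}. Matsuda, Yao, Tsukahara, Deguchi, Furuta and Inami~\cite{Ma} simulated three knot types for $100\le N\le2200$ and found two fits. The better one has $2\nu_K\simeq1.11$--$1.16$, near the self-avoiding value. The other has $2\nu_K\simeq1.01$--$1.07$, and they read it as saying that the constraint has almost no asymptotic effect on the size. Other simulations favour the first fit~\cite{Do,MLG}.

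To our knowledge, even $R_K^2=o(N^2)$ has not been proved for any $K$. The probability of a fixed knot type tends to zero~\cite{Di}, and numerically it does so exponentially fast~\cite{Xi}. Large deviation bounds for unconstrained polygons therefore cannot exclude a size proportional to $N$.

For self-avoiding walks the analogous problem was solved by Duminil-Copin and Hammond~\cite{DH}. Arik\"ok, Panagiotis, Pischke and Powell~\cite{AP} recently obtained the displacement bound $N/\exp(c\log^*N)$ on $\mathbb Z^d$, and more is known in the plane~\cite{Lu}. These proofs rely on the fact that a piece of a self-avoiding walk is self-avoiding. A piece of an unknot, in contrast, can be knotted.

In this paper we prove two theorems for the model of~\cite{Ma}.

\begin{theorem}\label{th:size}
Let $0<\gamma<1$, $\varepsilon>0$ and $A>0$. For all large $N$ and every knot type $K$ with $\Pr_N(K)\ge e^{-AN}$,
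\[
\Pr\nolimits_N\Big(\diam P\ge\frac{N}{(\log\log N)^{\gamma}}\ \Big|\ K\Big)\le e^{-N^{1-\varepsilon}},
\qquad
R_K^2(N)\le\frac{N^2}{(\log\log N)^{2\gamma}} .
\]
In particular, these bounds hold for each fixed $K$ once $N$ is large, and \eqref{eq:scaling} implies $\nu_K<1$.
\end{theorem}

\begin{theorem}\label{th:shape}
Let $P_N$ be a random polygon conditioned on a fixed knot type, or on knot types of bounded genus, and let $\rho_N>0$ be arbitrary. Every subsequential limit law of the loops $u\mapsto P_N(Nu)/\rho_N$, in the uniform topology, is singular with respect to the Brownian bridge of any positive diffusion constant.
\end{theorem}

Theorem~\ref{th:size} is the main result. Its proof never cuts the polygon. It bends an extended polygon in many distinguishable ways, all of which preserve the knot type. Counting bent versions of an extended chain is also the idea of the stick-breaking step in~\cite{DH}. Slowly varying deformations, with first-order costs cancelled by reversing their sign, come from proofs of the Mermin--Wagner theorem~\cite{FP}. Letting the deformation depend on the configuration, so that it respects a hard constraint, follows Richthammer~\cite{Ri}. Theorem~\ref{th:shape} is much easier. It is an application of Kendall's observation that Brownian paths run through knotted tubes~\cite{Ke}, and we prove the form that we need.

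\section{Model}

A polygon $P$ has nodes $x_0,\dots,x_N\in\mathbb R^3$, with $x_0=x_N=0$, joined by unit segments. We write $P(u)$, $0\le u\le N$, for its parametrization by arc length. Its statistical weight is
\[
d\mu=\prod_{j=1}^N\frac{\delta(|x_j-x_{j-1}|-1)}{4\pi}\;dx_1\cdots dx_{N-1}.
\]
The configuration space $\mathcal C$ splits, up to a null set, into the sets $\mathcal C_K$ of polygons of type $K$. We put $\Pr_N=\mu/\mu(\mathcal C)$. Then $R_K^2(N)$ is the mean, conditional on $\mathcal C_K$, of
\[
R^2(P)=\frac1{2N^2}\sum_{i,j=1}^N|x_i-x_j|^2\le\tfrac12(\diam P)^2 .
\]

Let $q_j(r)$ be the density of the endpoint of a free $j$-step walk, at distance $r$. Then $q_2(r)=1/(8\pi r)$ for $r<2$, while $q_3$ is positive, continuous and at most $1/8\pi$ for $r<3$. Hence the marginal of $\mu$ on the first $N-3$ steps is dominated by the law of the free walk, and $\mu(\mathcal C)\le1$.

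We shall use coordinates that are free of the length constraints. Call $y_i=x_{2i}$, $0\le i<\lfloor N/2\rfloor$, the \emph{joints}. The two segments from $y_i$ to $y_{i+1}$ form \emph{elbow} $i$. Put $d_i=y_{i+1}-y_i$ and $r_i=|d_i|$. Given the joints, the middle node of an elbow is uniform on a circle. We attach to each joint an independent uniform unit vector $\xi_i$ and write
\begin{equation}
x_{2i+1}=\frac{y_i+y_{i+1}}2+\sqrt{1-\frac{r_i^2}4}\;\frac{d_i\times\xi_i}{|d_i\times\xi_i|}. \label{eq:middle}
\end{equation}
In the coordinates $(y_i,\xi_i)$, the density of $\mu$ is $\prod_iq_2(r_i)$ times the weight of the last two or three segments. Those segments will never be moved. A rigid motion of a joint always acts on its vector $\xi_i$ too.

The \emph{clearance} of elbow $i$ is $\eta_i=\min(2-r_i,\,|d_i\times\xi_i|)$. Note that $r_i\ge\eta_i$, and that the derivatives of \eqref{eq:middle} are $O(1/\eta_i)$.

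\begin{lemma}\label{le:lower}
There is a constant $A_0$ such that, for each $K$, $\mu(\mathcal C_K)\ge e^{-A_0N}$ for all large $N$.
\end{lemma}

\begin{proof}
Dilate a smooth knot of type $K$ through the origin, and mark $\lfloor N/2\rfloor$ points on it, starting at the origin. Choose the dilation so that the spacing is $1.9$, except that the last gap is $2.9$ if $N$ is odd. Require each joint to lie within $0.01$ of its marked point. All factors $q_2,q_3$ are then bounded below, so this event has measure at least $e^{-A_0N}$.

For large $N$, each segment has component at least $0.87$ along the chord of its gap. The polygon therefore runs once round a tubular neighbourhood of the smooth knot, transversally to the normal discs. Hence it has type $K$.
\end{proof}

\section{Deformation Procedure}

Fix $0<\gamma<1$ and put
\[
k=(\log\log N)^\gamma,\qquad H=N/k,\qquad w_0=\big\lceil e^{\sqrt{\log N}}\big\rceil,\qquad\delta=1/w_0 .
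\]
Throughout, $N$ is large, $c$ and $C$ are positive absolute constants, and null sets are ignored. The third coordinate $z$ is called height.

Suppose that $P$ reaches height $H$. We first find many horizontal slabs that are crossed by only a few, nearly straight arcs. We group these arcs into bundles and bend each bundle slightly at many places. The part of the polygon above the slab is lowered to take up the lost height. Finally we check that the knot type is unchanged and compute the change in weight.

\paragraph{Choice of slabs.}
A \emph{level} is a height $t\in100\mathbb Z$ with $0<t<H$. Let $Z_t$ be the set of nodes whose height is within $40$ of $t$. These sets are disjoint. Call $t$ \emph{clear} if the following hold:
\begin{itemize}
\item $|Z_t|\le k^2$, and no joint has height within $2\delta$ of $t$;
\item the elbows with $|z(y_i)-t|\le10$ have clearance at least $2\delta$;
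\item non-adjacent segments of these elbows are at least $2\delta$ apart.
\end{itemize}

\begin{lemma}\label{le:clear}
Outside a set of $\mu$-measure at most $e^{-kN}$, all but $2N/k^2$ levels are clear.
\end{lemma}

\begin{proof}
Put $\kappa=\delta^{1/3}$. Call step $j\le N-3$ exceptional if one of the following occurs.
\begin{enumerate}
\item The height of $x_j$ is within $\kappa$ of an integer.
\item At most $k^2$ earlier nodes lie within distance $5$ of $x_{j-1}$, and for one such node $x_i$, $1\le i\le j-2$, the point $x_j$ is within $\kappa$ of the plane through $x_{i-1},x_i,x_{j-1}$.
\item $j=2i+2$ and $|\xi_i\cdot d_i|\ge(1-\kappa)r_i$.
\end{enumerate}
Every component of a uniform unit vector is uniform on $[-1,1]$, and the variables $\xi_i\cdot d_i/r_i$ are independent of each other and of the polygon. For the free walk, a step is therefore exceptional with conditional probability at most $(k^2+3)\kappa$ given the past. So the configurations with $N/k^2$ or more exceptional steps have measure at most $2^N((k^2+3)\kappa)^{N/k^2}\le e^{-kN}$.

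At most $N/k^2$ levels have $|Z_t|>k^2$. It remains to show that $t$ is clear if $|Z_t|\le k^2$ and no step ending within height $20$ of $t$ is exceptional. For such steps the bound on the number of nodes in item 2 holds automatically. Thus $x_j$ is at least $\kappa$ from the line of each earlier segment $[x_{i-1},x_i]$ with $|x_i-x_{j-1}|\le5$. For $i=j-1$ this follows by using the plane with $i=j-2$.

In particular, adjacent segments make an angle with sine at least $\kappa$. This gives $r_i\ge\kappa$, $2-r_i\ge\kappa^2/4$ and $|d_i\times\xi_i|\ge\kappa^{3/2}$. Next let segments $i\le j-2$ and $j$ be within distance $1$. By steps $j$ and $j-1$, the point $x_{j-1}+\lambda(x_j-x_{j-1})$, $0\le\lambda\le1$, is at least $\max(\lambda\kappa,\kappa-\lambda)\ge\kappa^2/2$ from segment $i$. All these bounds exceed $2\delta$.
\end{proof}

An \emph{arc} in a horizontal slab means a connected component of the part of $P$ in the slab.

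\begin{lemma}\label{le:slab}
Suppose that $P$ reaches height $H$ and lies outside the exceptional set of Lemma~\ref{le:clear}. Then there are integers $w\ge w_0^2$ and $s_0\ge w^5$, taken from a fixed list of at most $k^{22}$ pairs of size $N^{o(1)}$, with the following property. Put
\[
s=100ws_0,\qquad m=w^3,\qquad\ell=ms .
\]
At least $H/2\ell$ of the slabs $n\ell\le z\le(n+1)\ell$, with $n\ge1$ and $(n+1)\ell<H$, satisfy (a)--(c).
\begin{enumerate}
\item[(a)] The length of $P$ in the slab is at most $10k\ell$.
\item[(b)] All but a fraction $C/\log k$ of its levels are \emph{good}. This means that $t$ is clear and that no two nodes of $Z_t$ have distance in $(w-1,k^2\ell]$.
\item[(c)] Each arc in the slab has a vector $v$ such that, for $u<u'$ on that arc,
\[
|P(u')-P(u)-(u'-u)v|\le4s_0+\int_u^{u'}f .
\]
Here $f\ge0$, and its integral over all the arcs is at most $10k^{-9}\ell$.
\end{enumerate}
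\end{lemma}

\begin{proof}
Let $I=\lceil k\log k\rceil$, $J=\lceil k^{20}\rceil$ and $w_{i+1}=w_i^{10(J+1)}$. Then
\[
\log\log w_I=\tfrac12\log\log N+O(k\log^2k),
\]
so $w_I=N^{o(1)}$. This is where we need $\gamma<1$.

Let $n_t(\rho)$ be the number of components of the graph on $Z_t$ that joins nodes at distance at most $\rho$. It is non-increasing in $\rho$, and $\sum_tn_t(w_0)\le N$. So for some $0\le i<I$ we have $n_t(w_i)=n_t(w_{i+1})$ at all but $N/I$ levels. Put $w=w_i^2$. At a clear level with this equality, two nodes within distance $w_{i+1}$ are within $k^2w_i\le w-1$.

Let $V_j$ be the average of $P'$ over consecutive parameter intervals of length $w^{5j}$, the last of which may be shorter. These partitions are nested, so the differences $V_j-V_{j+1}$ are orthogonal in $L^2[0,N]$. Their squared norms sum to at most $N$. Hence for some $1\le j\le J$ the function $f=|V_j-V_{j+1}|$ has integral at most $Nk^{-10}$. Put $s_0=w^{5j}$. Then $k^2\ell\le w^{5j+5}\le w_{i+1}$, so at most $2H/\log k$ levels are not good.

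By Markov's inequality, each of (a), (b) and the bound on $\int f$ fails in at most $H/10\ell$ slabs. Only $o(H/\ell)$ slabs contain a point $P(u)$ with $u\in w^{5j+5}\mathbb Z$. In every other slab $V_{j+1}$ is constant on each arc, and we take this constant as $v$. Since $|\int_u^{u'}(P'-V_j)|\le4s_0$, property (c) follows.
\end{proof}

\paragraph{Bundles.}
Fix one of these slabs and measure heights from its bottom. By (c), an arc with both ends on the same face stays within $o(\ell)$ of that face. The remaining arcs cross the slab, and there are between $1$ and $10k$ of them. Join two crossing arcs if their distance is at most $\ell$, and call the union of a connected class a \emph{bundle}. Different bundles are more than $\ell$ apart, and each has diameter at most $20k\ell$. So at a good level $t$, the nodes of $Z_t$ in one bundle are within $w-1$ of each other.

Divide the slab into the \emph{blocks} $bs\le z<(b+1)s$, $0\le b<m$. Call a block \emph{regular} if, for every $j$, each run of $j$ consecutive blocks containing it has two properties. It contains length at most $10^4kjs$ of $P$, and at most a fraction $(\log k)^{-1/2}$ of its levels are not good. A finite union of intervals has a subcover of multiplicity at most two. Hence, by (a) and (b), at most $m/500+o(m)$ blocks are not regular.

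Now fix a bundle. Call a level \emph{narrow} if its plane meets the bundle in a set of diameter at most $3w$. Good levels are narrow. Let $t<t'$ be narrow, and let $\len(t,t')$ be the length of $P$ between them. Every point of the bundle between the two planes is joined along its arc to one of them, and some subarc joins the planes. Therefore
\begin{equation}
\diam(\text{bundle between $t$ and $t'$})\le3\len(t,t')+6w. \label{eq:narrow}
\end{equation}
For a regular block in $[0.2\ell,0.8\ell]$ and any $d\ge s$, it follows that
\begin{equation}
\diam(\text{bundle within height $d$ of the block})\le Ckd. \label{eq:diam}
\end{equation}
Indeed, for $d\ge\ell/100$ the whole bundle obeys this bound. For smaller $d$, regularity supplies good levels on both sides at distances between $d$ and $3d$, and \eqref{eq:narrow} applies.

We next prepare a way to read the bending off the deformed polygon. Choose one crossing arc of the bundle, oriented from the bottom face to the top, as its \emph{spine}. Divide it, between its first and last nodes, into $10m$ pieces of equal length. Let $v_j$ be their chords and $\bar v$ the mean chord. Then $z(\bar v)=(1+o(1))s/10$, and (c) gives $\sum_j|v_j-\bar v|\le Ck^{-9}\ell$.

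Call a chord accurate if $|v_j-\bar v|\le k^{-8}s$. There are at most $Cm/k$ inaccurate chords, and their height ranges have total length at most $C\ell/k$. So in all but $Cm/k$ blocks, some height in the middle third lies in none of these ranges. The first chord that ends above this height is accurate, and both its ends lie in the block, at least $s/5$ from the faces. We call this chord the \emph{marker} of the block. Markers occur along the spine in the order of their blocks.

The bundle will be bent in the following regular blocks, called \emph{hinges}:
\begin{itemize}
\item $\lfloor m/20\rfloor$ \emph{coding hinges} in $[0.3\ell,0.5\ell]$, each with even index and with markers in both neighbouring blocks;
\item three \emph{closing hinges}, in $[0.2\ell,0.25\ell]$, $[0.55\ell,0.6\ell]$ and $[0.75\ell,0.8\ell]$.
\end{itemize}
The counts above show that such blocks exist. Choose also a good level $t_*\in[0.81\ell,0.82\ell]$, the same for all bundles in the slab. Let $G$ be the set of labels of the joints of the bundle below $t_*$.

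\paragraph{Bending.}
We bend only where there is room to do so, and we switch the bending off gradually elsewhere. Let $t$ be a level in a hinge. Put $h_i=z(y_i)-t$, and let $c_t$ be the highest joint of $G$ below $t$. Define $\phi_t$ as the minimum of the following numbers, truncated to $[0,1]$:
\begin{equation}
\begin{gathered}
|h_i|/\delta-1,\qquad \max\big(|h_i|-10,\ w-|y_i-c_t|\big),\\
\max\big(|h_i|-8,\ \eta_i/\delta-1\big),\qquad
\max\big(|h_i|-6,\ |h_j|-6,\ \operatorname{dist}(e,e')/\delta-1\big).
\end{gathered}\label{eq:phi}
\end{equation}
The first line runs over the joints of $G$. The second runs over elbows $i,j$ with both joints in $G$, and over non-adjacent segments $e,e'$ of these elbows.

Good levels have $\phi_t=1$. Call $t$ \emph{active} if $\phi_t>0$. At an active level:
\begin{itemize}
\item all $|h_i|$ exceed $\delta$, and the joints with $|h_i|\le10$ are within $w$ of $c_t$;
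\item the elbows with $|h_i|\le8$ have clearance greater than $\delta$;
\item non-adjacent segments with $|h_i|,|h_j|\le6$ are more than $\delta$ apart.
\end{itemize}
In particular, active levels are narrow.

For active $t$, let $D_t$ be the largest distance from $c_t$ to a joint of $G$ with $|h_i|\le20$, and put $L_t=w^2+D_t$. By \eqref{eq:diam}, $D_t\le Cks$. If $t'<t<t''$ are consecutive active levels of a hinge, then \eqref{eq:narrow} gives $D_t\le3\len(t',t'')+6w$, and these lengths sum to at most $Cks$. Since $s\ge w^6$, we obtain, over the active levels of one hinge,
\begin{equation}
\max_tL_t\le Cks,\qquad\sum_tL_t\le Cw^2s,\qquad\sum_tL_t^2\le Ck^2s^2. \label{eq:L}
\end{equation}

Give each hinge $b$ a real parameter $\theta_b$, and put $\tau_b=100\theta_b/s$. To each level $t$ of the hinge attach the rotation by $\tau_b\phi_t$ about the line through $c_t$ parallel to the second coordinate axis. Let $g_z$ be the product of the rotations at all levels below $z$, with the highest applied first.

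All the axes are parallel, so angles add. Hinge $b$ contributes the angle $\theta_b\Phi_b$, where $\Phi_b$ is the mean of $\phi_t$ over its levels. By regularity, $1-o(1)\le\Phi_b\le1$. The parameters have \emph{size at most} $\alpha$ if all $\theta_b$ and all partial sums $\sum_{b\le b'}\theta_b\Phi_b$ lie in $[-\alpha,\alpha]$.

\begin{lemma}\label{le:dist}
Suppose that the size is at most $\alpha$. If $z\le z'$ and $x$ is a point of the bundle with height within $2$ of $z'$, then
\[
|g_z^{-1}g_{z'}x-x|\le C\alpha k\,(z'-z+1).
\]
\end{lemma}

\begin{proof}
A product of isometries moves $x$ by at most the sum of the distances by which the factors move $x$. If $z'-z\le s$, there are at most $z'-z+1$ factors. By \eqref{eq:diam}, each moves $x$ by at most $(100\alpha/s)Cks$.

Otherwise group the factors by hinge as $M_1,\dots,M_j$, from bottom to top. Choose points $p_i$ of the bundle in these hinges, and put $p_{j+1}=x$. As before, $|M_ip_i-p_i|\le C\alpha ks$. The product $F_i=M_1\cdots M_i$ has angle at most $4\alpha$, so
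\[
|F_ip_{i+1}-p_{i+1}|\le|F_{i-1}p_i-p_i|+C\alpha ks+4\alpha|p_{i+1}-p_i| .
\]
Now $j\le3(z'-z)/s$, and \eqref{eq:diam} gives $\sum_i|p_{i+1}-p_i|\le Ck(z'-z)$. Summing over $i$ proves the lemma.
\end{proof}

\paragraph{Closing the polygon.}
The upper ends of all bundles must undergo the same motion. Put
\[
Q=2^{400},\qquad\beta=k^{-7},\qquad\Delta=k^{-4}\ell .
\]
A \emph{message} for the bundle is a list of integers $a_b\in[-Q,Q]$, one for each coding hinge. It prescribes $\theta_b=\beta a_b$. It is \emph{admissible} if all partial sums of the $a_b\Phi_b$ lie in $[-Q,Q]$. Let $e_z$ be the upward unit vector.

\begin{lemma}\label{le:close}
For each admissible message, the three closing parameters can be chosen in $N^{-8}\mathbb Z$ so that the following hold. The size is at most $Ck^{-2}$, the angle of $g_\ell$ is $O(N^{-8})$, and $|g_\ell x-x+\Delta e_z|\le N^{-6}$ for all $x\in P$.
\end{lemma}

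\begin{proof}
The rotations preserve the second coordinate. Identify the other two with $\mathbb C$, with height as the imaginary part. Take points $p_1,p_2,p_3$ of the bundle in the closing hinges. Put $\zeta_1=p_2-p_1$, $\zeta_2=p_3-p_2$ and $\zeta_0=\zeta_1+\zeta_2$. These numbers have imaginary part at least $\ell/10$ and modulus at most $20k\ell$.

Given $\psi_1,\psi_2=O(k^{-2})$, choose the closing parameters so that the accumulated angles just above the three closing hinges are $\psi_1,\psi_2,0$. Then $g_\ell$ is a translation. Each closing hinge moves its own point $p_j$ by $O(s)$. By Lemma~\ref{le:dist}, the coding hinges together move $p_2$ by $O(\beta k\ell)$. Evaluating $g_\ell$ at $p_3$, we find that its translation vector is
\begin{equation}
e^{i\psi_1}\zeta_1+e^{i\psi_2}\zeta_2-\zeta_0+E(\psi_1,\psi_2),\qquad|E|\le Ck^{-6}\ell, \label{eq:trans}
\end{equation}
with $E$ continuous.

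We have $|\zeta_0-i\Delta|\le|\zeta_0|-c\Delta/k$. So there is a closed disc $\mathcal D$ of radius $ck^{-5}\ell$ about $\zeta_0-i\Delta$ on which $|\zeta_0|-2\Delta\le|\zeta|\le|\zeta_0|$. Moreover,
\[
|\zeta_0|^2-(|\zeta_1|-|\zeta_2|)^2\ge4\operatorname{Im}\zeta_1\operatorname{Im}\zeta_2,
\]
so $|\zeta_0|-\big||\zeta_1|-|\zeta_2|\big|\ge c\ell/k>2\Delta$. Hence each $\zeta\in\mathcal D$ is the base of a triangle with sides $|\zeta_1|$ and $|\zeta_2|$. Put its apex on the same side as in the triangle over $\zeta_0$, or on a fixed side if that triangle is flat.

This defines continuous angles $\psi_j(\zeta)$ with $e^{i\psi_1}\zeta_1+e^{i\psi_2}\zeta_2=\zeta$. By the law of cosines, the cosines of the base angles are $C/\ell$-Lipschitz in $|\zeta|$. Since $\arccos$ is $\frac12$-H\"older and $\arg(\zeta/\zeta_0)=O(\Delta/\ell)$, we get $|\psi_j|\le C\sqrt{\Delta/\ell}=Ck^{-2}$.

The map $\zeta\mapsto\zeta_0-i\Delta-E(\psi_1(\zeta),\psi_2(\zeta))$ sends $\mathcal D$ into itself. By Brouwer's theorem it has a fixed point, and there \eqref{eq:trans} equals $-i\Delta$. Rounding the three parameters changes the angle by $O(N^{-8})$ and the image of each point of $P$ by $O(N^{-7})$.
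\end{proof}

Choose an admissible message for each bundle of the slab. The \emph{deformation} $T$ is defined as follows. In each bundle, a joint of $G$ at height $z$ is moved by $g_z$. Every joint of $P$ above $t_*$ is translated by $-\Delta e_z$. All other joints are fixed, and the middle nodes are given by \eqref{eq:middle}.

\begin{lemma}\label{le:knot}
$TP$ is an equilateral polygon with the same knot type as $P$.
\end{lemma}

\begin{proof}
We construct an isotopy. Multiply all parameters by $\lambda\in[0,1]$. For each bundle, Lemma~\ref{le:close} gives a continuous path $\sigma(\lambda)$ from $0$ to $-\Delta e_z$ such that $g_\ell$ is within $O(N^{-6})$ of translation by $\sigma(\lambda)$ on $P$. Let $\chi$ be $0$ below $0.9\ell$, $1$ above $0.95\ell$, and linear in between.

Move the joints of $G$ by $g_z$. Displace the part of the bundle above $t_*$ by
\begin{equation}
(1-\chi(z))\,\sigma(\lambda)-\chi(z)\,\lambda\Delta e_z . \label{eq:shear}
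\end{equation}
Points in no bundle are fixed if they lie below $\ell/2$, and are displaced by $-\lambda\Delta e_z$ otherwise. Elbows whose joints are separated by an active level or by $t_*$ are rebuilt by \eqref{eq:middle}. Such an elbow has clearance greater than $\delta$, and the relative displacement of its joints is $O(w/s+N^{-6})=o(\delta^2)$. So it can be rebuilt, and it stays within $o(\delta)$ of its image under $g_{z(y_i)}$.

This gives a continuous family of piecewise linear loops from $P$ to $TP$. By Lemma~\ref{le:dist}, no point moves more than $C\ell/k$. Thus only points $x,x'$ with $|x-x'|\le\ell/50$ could collide.

If one of them is below $0.1\ell$, both are fixed. If one is above $0.97\ell$, both undergo the same translation. Otherwise they belong to the same bundle. If one is above $0.88\ell$, both are displaced by \eqref{eq:shear}. This displacement has Lipschitz constant $O(1/k)$, so they do not collide.

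Suppose finally that both are below $0.88\ell$, where the segments keep unit length. If two adjacent unit segments overlap, then two non-adjacent segments meet. So we may assume that $x,x'$ lie on non-adjacent segments, in elbows $i,j$ with $z=z(y_i)\le z'=z(y_j)$. Their new distance is at least
\[
|x-x'|-|g_z^{-1}g_{z'}x'-x'|-o(\delta).
\]
If $|x-x'|\ge1$, this is positive by Lemma~\ref{le:dist}, because $z'-z\le|x-x'|+4$. Now let $|x-x'|<1$. If no active level and no $t_*$ separates the four joints, the two elbows move rigidly together. Otherwise all four joints are within height $5$ of the separating level. Then $|x-x'|>\delta$ and the middle term is $o(\delta)$. So every loop of the family is embedded.
\end{proof}

\paragraph{Change of weight.}
The \emph{record} of a deformation lists the slab and $t_*$. For each bundle it also lists $G$, the end labels of the spine, the hinges, the indices of the markers next to the coding hinges, and the closing parameters. All choices above are made from finite lists, and we make them measurable by always taking the first valid option.

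\begin{lemma}\label{le:jac}
On the configurations with a given record and given admissible messages, $T$ is injective. Its Jacobian with respect to $\mu$ is a product over the bundles of factors
\[
\exp\Big(\sum_b\big[\theta_b\Gamma_b+O(k^2\theta_b^2)\big]+o(1)\Big).
\]
Here $|\Gamma_b|\le Ckw^2$, and $\Gamma_b$ depends on the original configuration but not on the parameters.
\end{lemma}

\begin{proof}
Perform the rotations of one bundle one at a time, from the top down. Let $Y$ be the configuration of the joints in $G$ just before the step at level $t$ of hinge $b$. Let $Y^u$ be obtained by rotating the joints above $t$ by the angle $u$ about the axis through $c_t$. In $Y$, the joints that were originally below $t+100$ have not moved. By Lemma~\ref{le:dist} and \eqref{eq:diam}, those originally above $t+20$ lie above $t+15$ in $Y^u$ for all $|u|\le|\tau_b|$. They therefore do not affect \eqref{eq:phi}. So $\phi_t(Y)$ has its original value, and the step is the map
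\begin{equation}
Y\longmapsto Y^{\tau_b\phi_t(Y)}. \label{eq:step}
\end{equation}

Suppose that $t$ is active and $|u|\le|\tau_b|$. Joints with $|h_i|\le10$ move by $o(\delta^2)$, and those with $|h_i|\le20$ move by $o(1)$. Hence no joint changes side, and $c_t$ is unchanged. The function $u\mapsto\phi_t(Y^u)$ is the same as for the original configuration. It is $CL_t$-Lipschitz, because the terms of \eqref{eq:phi} that can fall below $1$ vary at rates at most $w/\delta$, $D_t$, $Cw/\delta$ and $Cw/\delta^2$ respectively, and $\delta^{-2}\le w$. By \eqref{eq:L}, $|\tau_b|L_t=O(1/k)$.

Suppose that $Y$ and $Y'$ have the same image under \eqref{eq:step}. The step preserves sides, so $Y'=Y^u$ with $u=\tau_b(\phi_t(Y)-\phi_t(Y'))$. If both values of $\phi_t$ vanish, then $u=0$. Otherwise the Lipschitz bound gives $|u|\le O(1/k)|u|$, and again $u=0$. So each step is injective. The joints outside the sets $G$ are also recoverable: those that end above $\ell/2$ were translated, and the others were fixed.

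The rotation $Y\mapsto Y^u$ preserves $\prod dy_i\,d\xi_i$. Integrating along its orbits shows that \eqref{eq:step} has Jacobian $1+\tau_b\phi_t'$ at an active level, where $\phi'_t=\partial_u\phi_t(Y^u)|_{u=0}$ exists almost everywhere. At other levels the step is the identity. By \eqref{eq:L}, the logarithms of these Jacobians sum over the hinge to
\[
\tau_b\sum_t\phi_t'+O(k^2\theta_b^2),\qquad\text{with}\quad\Big|\sum_t\phi'_t\Big|\le Cw^2s .
\]

It remains to account for the density $\prod_iq_2(r_i)$. At most $Cks$ elbows straddle the active levels of a hinge. For each of them, $\log r_i$ depends only on the angle at its own level. Its first derivative is $O(w/\delta)=O(w^2)$, and its second is $O(w^2/\delta^2)=O(w^3)$. These elbows contribute a term linear in $\theta_b$ with coefficient $O(kw^2)$, and an error $O(\theta_b^2kw^3/s)$. At most $k^2$ elbows straddle $t_*$, and together they contribute $o(1)$. We define $\Gamma_b$ as the sum of the two linear coefficients.
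\end{proof}

\section{Results}

\begin{proof}[Proof of Theorem~\ref{th:size}]
Consider the configurations in $\mathcal C_K$ that reach height $H$ and lie outside the exceptional set of Lemma~\ref{le:clear}. Fix the pair $(w,s_0)$ of Lemma~\ref{le:slab}, and the total number $B$ of bundles in the slabs that it supplies. Call the resulting set $\mathcal E$. If it is non-empty, then $B\ge H/2\ell=N^{1-o(1)}$.

Deform all these slabs, from the highest to the lowest. Each deformation leaves the lower slabs untouched and translates the higher ones. So Lemmas~\ref{le:knot} and~\ref{le:jac} apply at each stage. The final polygon lies in $\mathcal C_K$, and the composite map is injective for fixed records and messages.

\emph{There are many messages of small cost.} Build a message from the bottom up. At each coding hinge, at least $Q$ values of $a_b$ keep the partial sum in $[-Q,Q]$, since we may take the sign opposite to that of the current sum. Admissibility is invariant under $a\mapsto-a$. Hence each bundle has at least $\frac12Q^{\lfloor m/20\rfloor}\ge2^{19m}$ admissible messages with $\sum_ba_b\Gamma_b\ge0$. For these messages the factor in Lemma~\ref{le:jac} is at least
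\[
\exp\big(-Ck^2\beta^2m-Cw^2\big)\ge2^{-m},
\]
because $m=w^3$. The term $Cw^2$ covers the closing hinges.

\emph{There are few records.} Each set $G$ is a union of at most $Ck^2$ intervals of labels, since each end of an interval is next to an end of a crossing arc or belongs to $Z_{t_*}$. The hinges can be specified in at most $2^m$ ways. The markers occur in order, so they can be specified in at most $2^{10m}$ ways. Since $k^2\log N=o(m)$, the number of complete records is at most
\[
\big(N^{Ck^2}2^{11m}\big)^B\le2^{12mB}.
\]

\emph{The records and the final polygon determine the messages.} Project onto the plane of the rotations. Originally, every marker has the direction of $\bar v$ up to an angle $O(k^{-8})$. The two ends of a marker undergo the same rigid motion. In the final polygon, the signed angle between the markers on the two sides of coding hinge $b$ is therefore
\[
\beta a_b\Phi_b+O(k^{-8})=\beta\,(a_b+o(1)).
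\]
This determines the integer $a_b$.

So, for fixed records, the images under different messages are disjoint subsets of $\mathcal C_K$. Summing their measures over records and over messages of small cost gives
\[
2^{19mB}\,2^{-mB}\mu(\mathcal E)\le2^{12mB}\mu(\mathcal C_K).
\]
Thus $\Pr_N(\mathcal E\mid K)\le2^{-mB}$. The sum over $B$ and $(w,s_0)$ is at most $\exp(-N^{1-o(1)})$.

By Lemma~\ref{le:lower} for the unknot, $\mu(\mathcal C)\ge e^{-A_0N}$, so $\mu(\mathcal C_K)\ge e^{-(A+A_0)N}$. The exceptional set of Lemma~\ref{le:clear} therefore has conditional probability at most $e^{-N}$. A polygon of diameter at least $4H$ reaches $H$ in one of the six coordinate directions, and rotations preserve $\mu$ and the knot type. Hence
\[
\Pr\nolimits_N(\diam P\ge4N/k\mid K)\le\exp(-N^{1-o(1)}).
\]
Applying this with a slightly larger $\gamma$ removes the factor $4$. The bound on $R_K^2$ follows from $R^2(P)\le\frac12(\diam P)^2\le N^2$. Finally, each fixed $K$ satisfies the hypothesis with $A=A_0$, by Lemma~\ref{le:lower} and $\mu(\mathcal C)\le1$.
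\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
Parametrize loops by $[-\frac12,\frac12]$ with the ends identified. Let $g_0$ bound the genus, and let $\mathcal F$ be the uniform closure of the set of polygonal knots of genus at most $g_0$. This set is closed and invariant under dilations. Every subsequential limit law gives it mass one. It suffices to show that the standard Brownian bridge gives it mass zero.

We use two standard facts~\cite[Ch.~6]{Li}. The breadth of the Alexander polynomial is at most twice the genus. If a knot has winding number one in a solid torus with core $K'$, then its Alexander polynomial is divisible by that of $K'$, by Seifert's satellite formula. Take for $K'$ the $(2,2g_0+3)$ torus knot, whose polynomial has breadth $2g_0+2$.

Choose a smooth simple arc $\omega:[-1,1]\to\mathbb R^3$ from $-3e_z$ to $3e_z$, with $\omega(0)=0$. Let it be tied into $K'$ inside the ball of radius $\frac12$ and follow the vertical axis outside that ball. For small $\epsilon>0$, the $\epsilon$-neighbourhood of $\omega$ and the exterior of the unit ball together form a solid torus $V\subset S^3$ with core $K'$. Say that a loop $X$ is \emph{tied at scale} $r$ if
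\begin{equation}
|r^{-1}X(r^2u)-\omega(u)|<\epsilon\quad(|u|\le1),\qquad|X(t)|>r\quad(r^2\le|t|\le\tfrac12). \label{eq:tied}
\end{equation}
This is an open condition. Such a loop lies in $rV$. It has winding number one there, since its first part is linearly homotopic to $r\omega$ and the rest lies in the simply connected exterior of the ball. So a knot that is tied at some scale has genus greater than $g_0$, and no loop of $\mathcal F$ is tied at any scale.

Let $W$ be a two-sided Brownian motion with $W(0)=0$. Consider \eqref{eq:tied} for $W$, with the second condition imposed for all $|t|\ge r^2$. Its probability $p$ does not depend on $r$, by scaling. It is positive, because Wiener measure has full support and Brownian motion in $\mathbb R^3$ is transient.

Let $\mathcal A$ be the event that, for infinitely many $r=2^{-n}$, \eqref{eq:tied} holds with $\frac12$ replaced by $\frac14$. For $W$ it has probability at least $p$. Almost surely $W(t)\ne0$ for all $t\ne0$, so replacing $\frac14$ by any smaller positive number changes $\mathcal A$ only by a null set. By Blumenthal's zero--one law, $\mathcal A$ has probability one.

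On $[-\frac14,\frac14]$ the law of the bridge is absolutely continuous with respect to that of $W$. On the remaining times the bridge is almost surely bounded away from the origin. Hence it is almost surely tied at some scale.
\end{proof}

We conclude by comparing the theorems with the two fits of~\cite{Ma}. Theorem~\ref{th:size} limits topological swelling for every knot type, without any scaling assumption. Theorem~\ref{th:shape} shows that a polygon of fixed knot type never becomes an ordinary random polygon at large scales. If the second fit is right and $\nu_K=1/2$, the polygons must realize this exponent with a non-Brownian shape.

The theorems do not decide between $\nu_K=1/2$ and $\nu_K\simeq0.588$. Our upper bound is far above the numerical values and saves no fixed power of $N$, and we have proved no lower bound on $\nu_K$.

\end{document}
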